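# On Determinization of Visibly Pushdown Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visibly pushdown transducers translate nested words into words, and some of the functions they define cannot be realized deterministically. We show that it is decidable, in coNP, whether a given visibly pushdown transducer has a deterministic equivalent, and that one can be computed when it exists. The difficulty is that a deterministic machine can use its stack to write its output unboundedly earlier or later than the given one. We treat the question as a synthesis problem for resynchronizers, and show that one canonical resynchronization succeeds whenever any does.

## 1 Introduction

A deterministic transducer can be run on a stream, since it needs no view of the future and never revises its output. It is therefore natural to ask when a non-deterministic transducer has a deterministic equivalent. For functional one-way word transducers, Choffrut [5] showed that this happens exactly when any two runs on a common prefix stay within bounded delay. His condition can be tested in polynomial time [15].

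For hierarchical data, the corresponding model is the *visibly pushdown transducer* (VPT) [9]. Functional VPTs are strictly more expressive than deterministic ones, and coincide with deterministic VPTs with look-ahead [10]. Filiot, Gauwin, Reynier and Servais [6] introduced two twinning properties, decidable in coNP, which guarantee streaming evaluation with memory bounded in terms of the nesting depth. Both are necessary for determinizability, but neither is sufficient. Whether determinizability itself is decidable was left open in this line of work and, to our knowledge, has remained so. Bounded delay is no longer the right criterion, because the stack lets a machine move output from a call to its matching return, or the other way.

Transformations that change when the output is written are called *resynchronizers* [7]. Our approach comes from the work of Bose, Krishna, Muscholl, Penelle and Puppis [4] on synthesizing resynchronizers for word transducers. We use three of their ideas:

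- The *lag* of a run is determined by its end states, since all runs between these states have the same completions.
- A canonical resynchronization can be defined by counting output positions, and then examined for regularity.
- Synthesis can be reduced to a boundedness question about counters.

In [4] both transducers are given, whereas here the target transducer is unknown. We prove the following:

1. The lag between a VPT and any equivalent deterministic VPT is bounded on certain intervals of the input, which can be recognized from the first transducer alone.
2. A functional VPT is determinizable if and only if it satisfies two boundedness conditions on these intervals.
3. Determinizability of VPTs is in coNP, and an equivalent deterministic VPT can be computed when there is one.

Two further ingredients have precedents. Periodic output as the cause of unbounded delay appears in [2] for tree-to-word transducers and in [8] for streaming string transducers. Detecting a mismatch between outputs by counting goes back to Gurari [12].

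## 2 Preliminaries

**Nested words.** The input alphabet is partitioned into calls $c$, returns $r$ and internal letters $a$. *Well-nested* words are generated by $h::=\varepsilon\mid a\mid hh\mid c\,h\,r$. By a *prefix* we mean a prefix of a well-nested word. Every prefix factors uniquely as
$$x=h_0\,c_1h_1\cdots c_kh_k, \tag{1}$$
with well-nested $h_i$ and pending calls $c_i$. We write $x_i=h_0c_1\cdots c_ih_i$.

The *cuts* of $x$ are $0,\dots,|x|$, where cut $t$ follows the $t$-th letter. The *height* of a cut is the number of calls pending there. An interval $[s,t]$ of cuts is well-nested if the factor it delimits is. A *level* of a well-nested word is either the whole word, called the outermost level, or the interval strictly between a call and its matching return. The level of a cut is the smallest level containing it.

**Visibly pushdown transducers.** A visibly pushdown automaton (VPA) pushes one symbol on each call, pops one on each return, and ignores its stack on internal letters. A set of prefixes is *regular* if some VPA accepts it by final state. Equivalently, it is accepted by a deterministic VPA, or it is definable in monadic second-order logic (MSO) with the order and the matching relation [1]. A map on prefixes is *finite-state* if it takes finitely many values, each on a regular set.

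A VPT is a VPA whose transitions and final states are labelled by words over an output alphabet $\Gamma$. A *run* on a prefix starts in an initial state with empty stack. It is *successful* if its input is well-nested and its last state is final. Its output is then the concatenation of the labels of its transitions, followed by the label of the last state. We write $\rho[I]$ for the word written by a run $\rho$ on an interval $I$.

A VPT is *deterministic* if its VPA is, and *functional* if it realizes a partial function. Functionality is decidable in polynomial time, and equivalence of functional VPTs is decidable [9]. For states $p,q$, let $L(p,q)$ be the context-free language of words written while going from $p$ to $q$ on a well-nested input.

We write $u\wedge v$ for the longest common prefix of $u$ and $v$. For a partial function $f$ and a prefix $x$ of a word in its domain, $\hat f(x)$ is the longest common prefix of all defined values $f(xy)$. Note that $\hat f(x)$ is a prefix of $\hat f(xy)$.

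Finally, $\alpha\lesssim\beta$ means that $\alpha-\beta$ is bounded above by a constant independent of the words, runs and cuts involved. We write $\alpha\approx\beta$ when this holds in both directions.

## 3 Resynchronizations

Fix a functional VPT $T$ realizing $f$, and let $P$ be the set of prefixes of words in $\mathrm{dom}(f)$. In the origin semantics [3], each output letter is tagged with the input position that produced it. Since a VPT writes from left to right, its origins are determined by how many letters it has written at each cut.

**Schedules.** A *schedule* is a map $E:P\to\mathbb N$ that is non-decreasing along prefixes and satisfies $E(\varepsilon)=0$ and $E(x)\le|\hat f(x)|$. It resynchronizes $T$ by prescribing that exactly the first $E(x)$ letters of $\hat f(x)$ be written while $x$ is read. A schedule is *regular* if the following two maps are finite-state:

- the map sending a non-empty $x\in P$ to the word prescribed for its last letter;
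- the map sending $x\in\mathrm{dom}(f)$ to $f(x)$ without its first $E(x)$ letters.

A regular schedule yields a deterministic VPT for $f$. Indeed, take a deterministic VPA whose state determines both maps and membership in $\mathrm{dom}(f)$, and label each transition according to its target state.

**Example 1.** Let $f(c^nar^n)=0^n$ and $f(c^nbr^n)=1^n$. A VPT that guesses the middle letter and writes on calls has two runs with unbounded delay. Yet $f$ is determinizable, by writing on returns. The earliest schedule $|\hat f|$ is not regular, as it jumps by $n$ at the middle letter.

**Example 2.** For $k\in\mathbb N$, let $f_k(c^na\,u\,r^n)=0^nu$ for every word $u$ over internal letters $0,1$, and let $f_k(c^nbr^n)=0^{kn}$. Let $T$ write $0$ on each call in the first case, and $0^k$ on each return in the second. Because of $u$, the factor $0^n$ cannot be postponed. For $k\ge1$, a deterministic VPT writes $0$ on each call and, after $b$, writes $0^{k-1}$ on each return. It thus runs unboundedly *ahead* of the second branch of $T$. We will see that $f_0$ is not determinizable.

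**Counting functions.** Our schedule will first be defined by counting. A *counting function* on a regular set of prefixes maps $x$ to $\sum_i \mathrm{wt}(x,i)$, where $i$ ranges over the positions of $x$, the integer $\mathrm{wt}(x,i)$ takes finitely many values, and each relation $\mathrm{wt}(x,i)=v$ is MSO-definable. Counting functions are closed under sum and difference. If $\varphi$ is a counting function on $P$, so is $xa\mapsto\varphi(x)$.

**Lemma 3.** *Let $\varphi$ be a counting function. Then $\varphi$ modulo any fixed number is finite-state. If $\varphi$ is bounded from below, then $\varphi^{-1}(v)$ is regular for every $v$.*

*Proof.* Annotate each position with its weight, and close the pending calls with dummy returns of weight $0$. This gives a regular set of well-nested words, accepted by some VPA. The first claim follows at once.

For the second, consider each pair $(p,q)$ of states that delimits a well-nested factor in an accepting run, and fix one such factor and one such context. Plugging an arbitrary factor into the fixed context shows that the weights of factors are bounded from below. Plugging the fixed factor into an arbitrary context shows the same for contexts.

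Hence, in an accepted word of weight $v$, the weights of all well-nested factors lie in a fixed finite range. A VPA can therefore keep in its state the weight read since the start of the current level, saving it on calls and adding it back on returns. It rejects when the range is left. Erasing the annotations and the dummy returns preserves regularity. ∎

**Thin languages.** Call $L\subseteq\Gamma^*$ *thin* if $\min(|u|,|v|)-|u\wedge v|$ is bounded for $u,v\in L$.

**Lemma 4.**

1. *If $L$ is thin and context-free, there are an ultimately periodic infinite word $\omega$ and a constant $m$ such that $|u\wedge\omega|\ge|u|-m$ for all $u\in L$.*
2. *Let $z\ne1$ be an element of the free group over $\Gamma$. If $\{u^{-1}zu: u\in L\}$ is finite, then $L$ is thin.*

*Proof.* For the first claim we may assume that $L$ is infinite. The pumping lemma gives words $v_n\in L$ converging to an ultimately periodic word $\omega$. It suffices to compare $u$ with $v_n$ for large $n$.

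For the second, write $z=gz_0g^{-1}$ in reduced form, with $z_0$ cyclically reduced. In the Cayley tree, the axis of $z$ consists of the two rays leaving $g$ with labels $z_0^\omega$ and $(z_0^{-1})^\omega$. If $u$ is at distance $d$ from the axis, then $|u^{-1}zu|=|z_0|+2d$ [13, §I.6.4]. So $d$ is bounded on $L$, say by $m$.

Every $u\in L$ longer than $|g|+m$ is then a prefix of $gz_0^\omega$ or of $g(z_0^{-1})^\omega$, followed by at most $m$ letters. One of $z_0,z_0^{-1}$ contains an inverse letter, so its ray accounts for only finitely many words of $\Gamma^*$. All other words of $L$ follow the second ray except for their last $m$ letters. ∎

For each thin language $L(p,q)$ we fix a word $\omega$ as in the first claim, and call it the *ray* of $(p,q)$. We take the same $m$ for all pairs.

**Normal form.** We let $T$ announce, on entering a level, how it will leave it. The new states are triples $(s,q,\phi)$ with $L(s,q)\neq\emptyset$. Here $s$ is the current state, $q$ is the announced last state of the current level, and $\phi\in\{\text{rigid},\text{soft}\}$. Outputs are unchanged, and the states and transitions are as follows.

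- The initial states are $(s,q,\text{rigid})$ with $s$ initial and $q$ final. The final states are $(q,q,\text{rigid})$ with $q$ final.
- Internal transitions change only the first component.
- On a call from $(s,q,\phi)$, the machine chooses a call transition from $s$ to $p$ and a return transition from $q'$ to $s'$ with the same stack symbol, such that $L(p,q')$ and $L(s',q)$ are non-empty. It pushes the return transition together with $(q,\phi)$, and enters $(p,q',\phi')$. The flag $\phi'$ is rigid exactly when $\phi$ is rigid and $L(p,q')$ is not thin. We call $(p,q')$ the *type* of the new level.
- A return is allowed only from a state $(q',q',\phi')$. It executes the stored transition and enters $(s',q,\phi)$.

This machine has polynomial size and realizes $f$. From now on it is the one we call $T$, while types and the languages $L(p,q)$ refer to the original states. Every run of $T$ extends to a successful run. Moreover, a level of type $(p,q)$ can be filled with any computation from $p$ to $q$ on a well-nested word.

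In a run, all cuts with the same level carry the same flag, so we speak of rigid and soft cuts and levels. The outermost level is rigid, and the other rigid levels have non-thin languages. A level inside a soft level is soft, and each maximal soft level has a thin language.

An interval is *tight* in a run if it is well-nested or both its endpoints are rigid. The next result shows that no resynchronization can substantially change the amount written on a tight interval.

**Proposition 5.** *Let $D$ be a deterministic VPT realizing $f$. For every run $\rho$ of $T$ and every tight interval $I$, we have $|D[I]|\approx|\rho[I]|$, where $D[I]$ is the word written by $D$ on $I$.*

*Proof.* **Well-nested intervals.** Complete $\rho$ to a successful run. Consider the states of $T$ and $D$ at the two ends of $I$. Replace the factor on $I$ by any other well-nested word realizing the same four states. Both machines still accept, and what they write outside the factor is unchanged. Their total outputs are equal, so the lag $|D[I]|-|\rho[I]|$ depends only on the four states. This is the lag argument of [4].

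**Rigid cuts.** It remains to prove $|D[0,t]|\approx|\rho[0,t]|$ for rigid $t$. By the previous case, we may assume that $t$ is the first cut of a rigid level other than the outermost one. Let $(p,q)$ be the type of this level and $d$ the state of $D$ at $t$. We claim that the free group element
$$\delta=D[0,t]^{-1}\rho[0,t]$$
depends only on $(d,p,q)$. It then takes finitely many values, which proves the proposition.

Consider two situations with the same triple, with input prefixes $w_1,w_2$ and elements $\delta_1,\delta_2$. For $i=1,2$, fix a successful continuation of the run of $T$ from the end of the level, reading $y_i$ and writing $\beta_i$.

Let $u\in L(p,q)$ be written on the well-nested word $h$. From state $d$, the transducer $D$ reads $h$, writes some $v$, and reaches some $d'$. Its output $\eta_i(d')$ on the suffix $y_i$ of $w_ihy_i$ depends only on $i$ and $d'$. Here $\beta_i$ and $\eta_i(d')$ include the labels of the final states. Comparing the two outputs on $w_ihy_i$ gives $\delta_iu\beta_i=v\,\eta_i(d')$. Eliminating $v$, we get
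$$u^{-1}(\delta_2^{-1}\delta_1)\,u=\beta_2\,\eta_2(d')^{-1}\eta_1(d')\,\beta_1^{-1}.$$
The right-hand side takes finitely many values as $u$ ranges over $L(p,q)$. This language is not thin, so Lemma 4 gives $\delta_1=\delta_2$. ∎

## 4 Synthesis of Deterministic Transducers

We now turn to the following problem.

> **Determinization problem.**
> **Input:** a VPT $T$.
> **Question:** is $T$ equivalent to a deterministic VPT?

Since functionality can be tested first, we keep assuming that $T$ is functional and in normal form.

**Theorem 6.** *The following conditions are equivalent:*

1. *$f$ is realized by a deterministic VPT.*
2. *There is a constant $C$ such that:*
   - **(A)** *$|\rho[I]|\le|\rho'[I']|+C$ whenever $\rho$ is a run on $x$, $\rho'$ is a run on some $xy$, and $I\subseteq I'$ are tight in $\rho$ and $\rho'$ respectively;*
   - **(B)** *$|\rho[I]|\le|\hat f(x)|+C$ whenever $\rho$ is a run on $x$ and $I$ is tight in $\rho$.*
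3. *$f$ has a regular schedule.*

In Example 2, the levels of the first branch are rigid. For $k=0$, condition (A) fails with $I=[0,n]$ in the first branch and $I'$ the whole of $c^nbr^n$. So $f_0$ is not determinizable.

The implication from 3 to 1 was shown in Section 3. For the implication from 1 to 2, Proposition 5 gives
$$|\rho[I]|\approx|D[I]|\le|D[I']|\approx|\rho'[I']|,$$
which is (A). It also gives (B), since the word written by $D$ on $x$ is a prefix of $\hat f(x)$. The next subsection proves the implication from 2 to 3.

### 4.1 Resynchronizing along a canonical schedule

The idea is to write as late as the stack permits. As long as some run is rigid, Proposition 5 forces us to keep pace with it. When all runs are soft, we withhold a fixed number of letters for each open level. The withheld letters need not be stored, because they follow a ray.

Assume (A) and (B). Consider pairs of computations of $T$ on a common well-nested word, and classify them by their four end states. Call a class *bounded* if the outputs of its first computations have bounded length. Let $N$ be a common bound for all bounded classes, and put $K=N+C$.

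**The raw schedule.** Call $x\in P$ *rigid* if some run on $x$ ends in a rigid state. In that case let $\sigma_x$ be the lexicographically least such run. For every $x\in P$, let $\tau_x$ be the lexicographically least run on $x$. In the factorization (1), $x_0$ is rigid, and if $x_i$ is rigid then so is $x_{i-1}$. Define
$$e(x)=\begin{cases}|\sigma_x[0,|x|]|&\text{if $x$ is rigid,}\\ e(x_{k-1})+\max(0,\;|\tau_x[h_k]|-K)&\text{otherwise,}\end{cases}$$
where $h_k$ also denotes the interval it occupies. For a cut $t$ of a given word, $e(t)$ is the value of $e$ on the prefix of length $t$.

**Lemma 7.** *If $[s,t]$ is tight in a run $\rho$, then $e(t)-e(s)\approx|\rho[s,t]|$. Moreover, $e(t+1)\approx e(t)$ for all consecutive cuts.*

*Proof.* If $t$ is rigid in $\rho$, then (A), applied to $[0,t]$ in both directions, gives $e(t)\approx|\rho[0,t]|$. This settles all intervals with rigid endpoints.

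Now let $t$ be any cut whose level is not the outermost one, and let $b$ be the first cut of that level. We claim that
$$e(t)-e(b-1)\approx|\rho[b,t]|. \tag{2}$$
Let $x$ be the prefix of length $t$. If $x$ is not rigid, the left-hand side is $\approx|\tau_x[b,t]|$ by definition. If $x$ is rigid, then $b-1$ and $t$ are rigid in $\sigma_x$, so the left-hand side is $\approx|\sigma_x[b,t]|$. In both cases (2) follows from (A), since $[b,t]$ is well-nested.

The endpoints of a well-nested interval have the same level, so subtracting two instances of (2) proves the first statement. The second follows from the first for an internal letter, and from (2) with $t=b$ for a call. For a return, compare (2) with the first statement for the well-nested interval $[b-1,t+1]$. ∎

**Lemma 8.** *If $s\le t$ are cuts of a word in $P$, then $e(s)\lesssim e(t)$.*

*Proof.* Let $\rho$ be a run on the word, and let $u$ be a cut of minimal height $i$ in $[s,t]$. We show that $e(s)\lesssim e(u)\lesssim e(t)$.

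**From $u$ to $t$.** Factor the prefix $x$ of length $t$ as in (1), and put $t_n=|x_n|$. Let $j$ be the largest index such that $x_j$ is rigid. The interval $[u,t_i]$ is well-nested, so $e(u)\lesssim e(t_i)$ by Lemma 7. If $j>i$, then $[t_i,t_j]$ is tight in $\sigma_{x_j}$, so $e(t_i)\lesssim e(t_j)$. Finally, $e(t_{n-1})\le e(t_n)$ for every $n>j$, by definition.

**From $s$ to $u$.** Now let $x$ be the prefix of length $s$, put $s_n=|x_n|$, and define $j$ as before. The interval $[s_i,u]$ is well-nested. By Lemma 7 it suffices to show
$$e(s)-e(s_i)\lesssim|\rho[s_i,u]|. \tag{3}$$
For $n>j$, condition (A) and $K\ge C$ give $e(s_n)-e(s_{n-1})\le|\rho[h_n]|$. If $j\le i$, summing over $n>i$ proves (3).

Suppose $j>i$, and let $v$ be the cut just before the return that matches $c_j$. Then $s\le v<u$, and summing over $n>j$ gives
$$e(s)-e(s_j)\le|\rho[s_j,v]|. \tag{4}$$
Replace the part of $\rho$ on the well-nested interval $[s_j,v]$ by a shortest computation on a well-nested word between the same states. The resulting run reads an extension of $x_j$, and the interval corresponding to $[s_i,u]$ is still well-nested. It contains $[s_i,s_j]$, which is tight in $\sigma_{x_j}$. By Lemma 7 and (A),
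$$e(s_j)-e(s_i)\approx|\sigma_{x_j}[s_i,s_j]|\lesssim|\rho[s_i,u]|-|\rho[s_j,v]|.$$
Adding (4) gives (3). ∎

**Predicting the output.** With each run $\rho$ on $x$ we associate a cut $b_\rho$ and a word $W_\rho$.

- If $\rho$ ends in a rigid state, let $b_\rho=|x|$ and $W_\rho=\rho[0,|x|]$.
- Otherwise, let $b_\rho$ be the first cut of the maximal soft level that is open at the end of $x$. Let $W_\rho=\rho[0,b_\rho]\,\omega$, where $\omega$ is the ray of the type of that level.

In both cases, Lemma 7 gives $e(b_\rho)\approx|\rho[0,b_\rho]|$.

**Lemma 9.** *For every run $\rho$ on $x$, we have $e(x)\lesssim|\hat f(x)\wedge W_\rho|$.*

*Proof.* **One run.** Let $\rho$ extend to a successful run on $xy$, also denoted $\rho$. We first show that
$$e(x)\lesssim|f(xy)\wedge W_\rho|. \tag{5}$$
If the cut $|x|$ is rigid, this follows from Lemma 7. Otherwise, let $[b_\rho,v]$ be the maximal soft level containing it. By the choice of the ray,
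$$|f(xy)\wedge W_\rho|\ge|\rho[0,v]|-m. \tag{6}$$
The cut $v+1$ is rigid. Lemmas 7 and 8 give $|\rho[0,v]|\approx e(v+1)\gtrsim e(x)$, which proves (5).

**All runs.** In view of (5), it remains to prove $e(x)\lesssim|\hat f(x)|$. Factor $x$ as in (1), and let $j$ be the largest index such that $x_j$ is rigid. If $e(x)=e(x_j)$, then (B) for $\sigma_{x_j}$ gives $e(x)\lesssim|\hat f(x_j)|\le|\hat f(x)|$.

Otherwise, $|\tau_{x_i}[h_i]|>K$ for some $i>j$. We claim that all runs $\rho,\rho'$ on $x$ then satisfy $W_\rho=W_{\rho'}$. By (5), this implies that all values $f(xy)$ share a prefix of length $\gtrsim e(x)$, as required.

Since $x_i$ is not rigid, both runs are soft on $h_i$. So $W_\rho$ and $W_{\rho'}$ are determined by the parts of the runs on $x_{i-1}c_i$. By (A), we have $|\rho[h_i]|>K-C=N$, so the class of the two computations on $h_i$ is not bounded.

For every $n$ we can therefore replace $h_i$ by a well-nested word $g$, keeping the four end states, so that the first run writes at least $n$ letters on $g$. By (A), the second run writes at least $n-C$ letters on $g$. Extend both runs from $x_{i-1}c_ig$ to successful runs. By (6), their outputs agree with $W_\rho$ and $W_{\rho'}$ respectively on at least $n-C-m$ letters. By (B), they agree with each other on at least $n-C$ letters. As $n$ is arbitrary, $W_\rho=W_{\rho'}$. ∎

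**The canonical schedule.** For a constant $M$, define
$$E(x)=\max\Big(0,\ \max_{t\le|x|}e(t)-M\Big).$$
This map is non-decreasing, $E(\varepsilon)=0$, and $E\approx e$ by Lemma 8. By Lemmas 8 and 9, we can fix $M$ so large that
$$E(x)\le|\hat f(x)\wedge W_\rho|\quad\text{for every run $\rho$ on $x$.} \tag{7}$$
Thus $E$ is a schedule. We finish the proof of Theorem 6 by showing that it is regular.

**The number of letters.** The runs $\sigma_x$ and $\tau_x$ are MSO-definable, and so $e$ is a counting function. Explicitly, with $j$ as above, it counts the letters written by $\sigma_{x_j}$ and, for each $i>j$, all but the first $K$ letters written by $\tau_{x_i}$ on $h_i$.

The increment of $e$ at the last letter is then a counting function too. It is bounded by Lemma 7, hence finite-state by Lemma 3. A deterministic VPA can now maintain two bounded quantities: the difference between $\max_t e(t)$ and $e(x)$, and the minimum of $\max_te(t)$ and $M$. It follows that the increments of $E$ are finite-state, and that $E$ is a counting function.

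**The letters themselves.** Fix an $i$ smaller than the largest increment of $E$. We must determine the letter of $\hat f(x)$ at position $E(x)-i$, when this position is positive. By (7), it is the letter of $W_\rho$ at that position, for $\rho=\tau_x$. The offset
$$\varphi(x)=E(x)-i-|\rho[0,b_\rho]|$$
is a counting function on non-empty words. It is bounded from below, because $E(x)\ge E(b_\rho)\approx|\rho[0,b_\rho]|$. There are two cases.

- If $\varphi(x)\le0$, the letter is one of boundedly many last letters of $\rho[0,b_\rho]$. Given the value of $\varphi(x)$, it is MSO-definable.
- If $\varphi(x)>0$, it is the $\varphi(x)$-th letter of a ray. Rays are ultimately periodic, so the letter is determined by the type of the level and by $\varphi(x)$ up to a fixed threshold and modulus.

By Lemma 3, the letter is finite-state in both cases.

Finally, let $x\in\mathrm{dom}(f)$. Its lexicographically least successful run ends in a rigid state, so $|f(x)|-E(x)$ is bounded by Lemma 7. This difference is finite-state by Lemma 3, and the suffix of $f(x)$ of that length is MSO-definable. Hence $E$ is regular, and Theorem 6 is proved. ∎

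### 4.2 Deciding the conditions

Conditions (A) and (B) compare output positions, so they can be checked by counting. We use the following standard fact.

> Given a pushdown automaton and an existential Presburger formula $\psi(\bar z,n)$, one can test in NP whether, for arbitrarily large $n$, some accepted word has letter counts $\bar z$ satisfying $\psi(\bar z,n)$.

Indeed, the Parikh image of the automaton has an existential Presburger definition computable in polynomial time [14]. If the admissible values of $n$ are bounded, they are at most exponential in a polynomial of the input size [11]. So it suffices to test satisfiability with $n$ above this bound.

**Theorem 10.** *The determinization problem for VPTs is in coNP. On positive instances, an equivalent deterministic VPT can be computed.*

*Proof.* After testing functionality, we check in NP that (A) or (B) fails for every $C$.

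**Non-thin types.** To certify that $L(p,q)$ is not thin, a pushdown automaton reads two computations from $p$ to $q$ on well-nested words, one after the other. Each has one marked output letter, and the two marked letters differ. The formula states that equally many output letters precede the two marks, and that at least $n$ follow each.

We guess a set of types, certify that they are non-thin, and build the normal form as if all other types were thin. An incomplete guess only removes tight intervals, so any violation found is genuine. The complete guess exposes every violation.

**Condition (A).** A pushdown automaton reads $\rho$ and $\rho'$ together along $x$, and then the rest of $\rho'$. It checks that two marked intervals $I\subseteq I'$ are tight. The formula states that $|\rho[I]|-|\rho'[I']|\ge n$.

**Condition (B).** Extend $\rho$ to a successful run with output $u$. Then $|\hat f(x)|$ is the minimum of $|u\wedge u'|$ over the outputs $u'$ of successful runs on extensions of $x$. Moreover, $|u\wedge u'|\le\ell$ holds exactly when one of the two words has length at most $\ell$, or they differ at a position at most $\ell+1$. With one marked output letter in each run, this is a linear condition on counts. The formula states that it holds for $\ell=|\rho[I]|-n\ge 0$.

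It remains to read both successful runs with one stack. Along $x$ we simulate them together. Each continuation has the form $g_kr_kg_{k-1}\cdots r_1g_0$, with well-nested $g_i$. The automaton reads the factor $g_k$ of the first run, then that of the second, then both returns with a single pop, and so on. Each letter read records its run and its position relative to the marks, so this interleaving preserves the required counts.

All these automata have polynomial size, and Theorem 6 gives the coNP bound. On a positive instance, enumerating deterministic VPTs and testing equivalence eventually produces one for $f$. ∎

Determinism is sometimes defined without outputs on final states. That variant is covered as well.

**Corollary 11.** *It is decidable, in coNP, whether a VPT is equivalent to a deterministic VPT whose final states all have empty labels.*

*Proof.* Three conditions are clearly necessary: $f$ is determinizable, $f(\varepsilon)$ is empty if defined, and $f(x)$ is a prefix of $f(xy)$ whenever both are defined.

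They are also sufficient. Modify a deterministic VPT for $f$ so that it writes the label of a final state as soon as it reaches that state with empty stack. It remembers the bounded number of letters written in advance, and skips them afterwards.

A violation of the prefix condition is found in NP by comparing lengths or marking a mismatch, as above. ∎

## 5 Conclusions

We have shown that determinizability of visibly pushdown transducers is decidable. Equivalently, one can decide whether look-ahead can be removed from a deterministic VPT. The proof separates levels with non-thin output, where the lag is determined by the states, from levels with thin output, where letters can be moved between calls and returns. A single schedule then succeeds whenever some deterministic transducer exists.

We do not know whether the coNP bound can be lowered to polynomial time, as for words. We also give no bound on the size of the deterministic transducer. The same problem for two-way visibly pushdown transducers is not addressed here.
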